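\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\Star}{\mathcal S_e^n}
\newcommand{\CE}{C^{\mathrm{Euc}}_{n,s,\Phi}}
\newcommand{\CA}{C^{\mathrm{aff}}_{n,s,\Phi}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Affine fractional Orlicz--Sobolev inequalities]{Affine fractional Orlicz--Sobolev inequalities\\ for arbitrary Young functions\\ and the gap between the best constants}
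\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We establish the affine fractional Orlicz--Sobolev inequality for every Young function that has a Sobolev conjugate. The best affine constant is at most $1+s/n$ times the best Euclidean constant. Li and Huang proved that the two constants coincide under power growth bounds, subcriticality, and a monotonicity condition on $t^{n/s+2}\Phi''(t)$. We show that the first two hypotheses are unnecessary for this equality, and that the third cannot be removed. For $n\geq5$ and all small $s$, there is a Young function satisfying their other hypotheses for which the ratio of the constants is at least $1+s^{n/(n-2)}|\log s|^{-3}$. We also show that the Euclidean fractional Orlicz P\'olya--Szeg\H{o} principle is false in the generality in which it appears in the literature, and we prove an anisotropic substitute that holds for every Young function.
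\end{abstract}
\maketitle

\section{Introduction}

An affine Sobolev inequality bounds a norm of a function by an energy that is invariant under volume-preserving linear maps and is smaller than the usual Sobolev seminorm. The first such inequality is due to Zhang \cite{Zhang}, and its $L^p$ form to Lutwak, Yang, and Zhang \cite{LYZ}. Building on the anisotropic fractional norms of Ludwig \cite{Ludwig}, Haddad and Ludwig \cite{HL} obtained the fractional $L^p$ inequality. In each of these results the passage to the affine energy leaves the best constant unchanged.

Fractional Orlicz--Sobolev spaces were introduced by Fern\'andez Bonder and Salort \cite{BS}. Their optimal Orlicz targets were found by Alberico, Cianchi, Pick, and Slav\'ikov\'a \cite{ACPS}, following the first-order theorem of Cianchi \cite{Cianchi}. Recently, Li and Huang \cite{LH} defined an affine energy on these spaces by minimizing over star bodies. They proved an affine inequality with the Euclidean best constant for a restricted class of Young functions. The Euclidean embedding needs none of their restrictions. It is therefore natural to ask whether the affine inequality holds for all Young functions, and whether the two best constants always agree. The purpose of this paper is to answer both questions. The first answer is positive and the second is negative.

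Throughout, $n\geq2$ and $0<s<1$. Let $B$ be the Euclidean unit ball of $\R^n$ and $\omega_n=|B|$. Let $\Star$ be the class of origin-symmetric star bodies $K$ with continuous positive radial function $\rho_K$, and let $\norm{x}_K=1/\rho_K(x)$. A Young function is a convex, left-continuous function $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. For a measurable function $f$, put
\[
\M_{\Phi,K}(f)=\iint_{\R^n\times\R^n}\Phi\left(\frac{|f(x)-f(y)|}{\norm{x-y}_K^s}\right)\frac{dx\,dy}{\norm{x-y}_K^n}.
\]
The Luxemburg seminorm, the Euclidean seminorm, and the affine energy of \cite{LH} are
\[
N_{s,K}(f)=\inf\{\lambda>0:\M_{\Phi,K}(f/\lambda)\leq1\},\qquad [f]_{s,\Phi}=N_{s,B}(f),\qquad
\E_s(f)=\inf_{\substack{K\in\Star\\|K|=\omega_n}}N_{s,K}(f).
\]
We say that $f$ vanishes at infinity if $|\{|f|>t\}|<\infty$ for all $t>0$. In that case $f^\star$ denotes the symmetric decreasing rearrangement of $|f|$. The class $\mathcal D_{s,\Phi}$ consists of the real-valued functions that vanish at infinity and satisfy $[f]_{s,\Phi}<\infty$.

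The Sobolev conjugate of $\Phi$ is defined when
\begin{equation}\label{eq:integrable}
\int_0^1\left(\frac{\tau}{\Phi(\tau)}\right)^{s/(n-s)}d\tau<\infty,
\end{equation}
and it is given by
\[
\Phi_{n/s}=\Phi\circ H^{-1},\qquad H(t)=\left(\int_0^t\left(\frac{\tau}{\Phi(\tau)}\right)^{s/(n-s)}d\tau\right)^{(n-s)/n}.
\]
Here $H^{-1}(u)=\inf\{t:H(t)\geq u\}$, with $\inf\emptyset=\infty$ and $\Phi(\infty)=\infty$. Let $\CE$ and $\CA$ be the least constants in
\[
\norm f_{L^{\Phi_{n/s}}}\leq\CE[f]_{s,\Phi},\qquad \norm f_{L^{\Phi_{n/s}}}\leq\CA\,\E_s(f)\qquad(f\in\mathcal D_{s,\Phi}),
\]
where the left-hand sides are Luxemburg norms. The main theorem of Li and Huang \cite[Theorem~1.1]{LH} states that $\CA=\CE$ provided that
\begin{gather}
\Phi\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad \Phi'(0)=0,\qquad 1<\beta_-\leq\frac{t\Phi'(t)}{\Phi(t)}\leq\beta_+<\frac ns,\label{eq:growth}\\
t^{n/s+2}\Phi''(t)\quad\hbox{is nondecreasing on }(0,\infty).\label{eq:kernel}
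\end{gather}
Our first result assumes only that the target space is defined.

\begin{theorem}[Affine inequality for arbitrary Young functions]\label{thm:main}
Let $\Phi$ be a Young function satisfying \eqref{eq:integrable}. Then
\begin{equation}\label{eq:main}
\CE\leq\CA\leq\left(1+\frac sn\right)\CE,
\end{equation}
and $\CE$ is bounded by a constant depending only on $n$ and $s$. Moreover, $\CA=\CE$ if
\begin{equation}\label{eq:convex}
\Phi\hbox{ is finite}\quad\hbox{and}\quad \Phi(t)+\frac sn\,t\Phi'(t)\hbox{ is convex}.
\end{equation}
\end{theorem}

For twice continuously differentiable $\Phi$, conditions \eqref{eq:convex} and \eqref{eq:kernel} are equivalent, since
\[
\Big(\Phi+\frac sn\,t\Phi'\Big)''=\frac sn\,t^{-n/s-1}\big(t^{n/s+2}\Phi''\big)'
\]
in the sense of distributions. Thus the equality of the constants does not depend on \eqref{eq:growth}. It holds, for instance, for the critical function $t+t^{n/s}$, whose target is of exponential type, and for $e^t-1$.

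The statement one would most like to have is \eqref{eq:main} with the factor one. Our second result shows that this statement is false, even in the class \eqref{eq:growth}.

\begin{theorem}[The best constants can differ]\label{thm:gap}
Let $n\geq5$. There exists $s_n>0$ such that, for every $s\in(0,s_n)$, some Young function $\Phi$ satisfying \eqref{eq:growth} has
\[
\CA\geq\left(1+\frac{s^{n/(n-2)}}{|\log s|^{3}}\right)\CE.
\]
\end{theorem}

Hence \eqref{eq:kernel} cannot be deleted from the theorem of Li and Huang. Moreover, the exponent of $s$ in \eqref{eq:main} cannot be raised in all dimensions at once: given $\eta>0$, no bound of the form $1+c_ns^{1+\eta}$ holds when $n\geq5$ and $2/(n-2)<\eta$. We do not determine the exact supremum of the ratio. We also do not know whether the constants can differ for $n\leq4$, or for $s$ that is not small.

Theorem~\ref{thm:main} rests on the first part of the next result. We write $K^\star$ for the centered ball of volume $|K|$.

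\begin{theorem}[Rearrangement]\label{thm:rearrangement}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\Phi$ be a Young function, let $K\in\Star$, and let $f$ vanish at infinity. Then
\begin{equation}\label{eq:ps}
\M_{\Phi,K^\star}\left(\frac{n}{n+s}f^\star\right)\leq\frac n{n+s}\,\M_{\Phi,K}(f),
\qquad [f^\star]_{s,\Phi}\leq\left(1+\frac sn\right)\E_s(f).
\end{equation}
If \eqref{eq:convex} holds, then $\M_{\Phi,K^\star}(f^\star)\leq\M_{\Phi,K}(f)$ and $[f^\star]_{s,\Phi}\leq\E_s(f)$.
\item[(ii)] For all $n\geq2$ and $0<s<1$, there exist $\Phi$ satisfying \eqref{eq:growth} and a bounded, compactly supported $f\geq0$ such that
\[
\M_{\Phi,B}(f)<\M_{\Phi,B}(f^\star)\qquad\hbox{and}\qquad[f]_{s,\Phi}<[f^\star]_{s,\Phi}.
\]
\end{enumerate}
\end{theorem}

For powers, the inequality with the factor one is due to Almgren and Lieb \cite{AL} for the ball and to Haddad and Ludwig \cite{HL} for star bodies. Under the growth and kernel conditions it is proved in \cite[Theorem~1.3]{LH}. Part (ii) contradicts the P\'olya--Szeg\H{o} principles stated in \cite[Theorem~3.7]{DNBS} and \cite[Theorem~3.1]{ACPS}; see Remark~\ref{rem:polarization}. The embedding of \cite{ACPS} into $L^{\Phi_{n/s}}$ remains true, and we include a short independent proof. Failures of rearrangement for other nonlocal energies were found recently in \cite{Hajaiej,Li,Stefani}. Like some of those examples, and like the classical one of Brothers and Ziemer \cite{BZ}, ours is obtained by translating the upper level sets of a radial function.

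Part (ii) does not imply Theorem~\ref{thm:gap}, which requires an estimate for every Euclidean competitor, radial or not. The idea behind that theorem is as follows. We choose $\Phi$ so that, as $s\to0$, nearly extremal functions consist of a narrow peak on top of a low, wide profile. To leading order their energy does not depend on $K$. We then make two small dents in $\Phi$. A point near the peak can save energy by taking a height adapted to one dent or to the other. For the ball, the second dent is never better than the first, but the two tie on a sphere. A perturbation of the ball of size $\eta$ costs $O(\eta^2)$, and it gains $\eta^{3/2}$ by breaking the tie.

The paper is organized as follows. Section~\ref{sec:preliminaries} collects two lemmas on the best constants. Theorem~\ref{thm:rearrangement} is proved in Section~\ref{sec:rearrangement}, and Theorem~\ref{thm:main} in Section~\ref{sec:embedding}. Section~\ref{sec:limit} studies the limiting extremal problem just described. Section~\ref{sec:gap} deduces Theorem~\ref{thm:gap}.

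\section{Preliminaries}\label{sec:preliminaries}

We abbreviate $\theta=s/n$, $\gamma=s/(n-s)$, and $G=\Phi_{n/s}$. Polar coordinates with respect to $K$ read
\begin{equation}\label{eq:polar}
\int_{\R^n}\phi(y)\,dy=\int_{\Sph}\int_0^\infty\phi(r\rho_K(u)u)\,r^{n-1}\,dr\,\rho_K(u)^n\,du.
\end{equation}
In particular, the integral of a function of $\norm y_K$ depends only on $|K|$. If $|K|=\omega_n$, then
\begin{equation}\label{eq:tail}
\int_{\norm z_K>r}\Phi\left(\frac{t}{\norm z_K^s}\right)\frac{dz}{\norm z_K^n}=\frac{n\omega_n}{s}\int_0^{t/r^s}\Phi(\tau)\,\frac{d\tau}{\tau}.
\end{equation}
Since $\norm\cdot_K$ is comparable to $|\cdot|$, the seminorms $N_{s,K}(f)$ and $[f]_{s,\Phi}$ are finite simultaneously. Since $\tau/\Phi(\tau)$ is nonincreasing, $H$ is concave, $G$ is a Young function, and
\begin{equation}\label{eq:H}
H(t)\geq t\,\Phi(t)^{-\theta},\qquad G(H(t))\leq\Phi(t).
\end{equation}

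\begin{lemma}\label{lem:scaling}
Let $m,\lambda>0$, and consider nonnegative functions $f$ vanishing at infinity.
\begin{enumerate}
\item[(a)] If $\M_{\Phi,B}(f)\leq m$ always implies $\int G(f/\lambda)\leq m$, then $\CE\leq\lambda m^{-\theta}$.
\item[(b)] If $\M_{\Phi,K}(f)\leq m\leq\int G(f/\lambda)$ for some $f$ and some $K\in\Star$ with $|K|=\omega_n$, then $\CA\geq\lambda m^{-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_m(x)=m^\theta f(m^{-1/n}x)$. A change of variables gives
\[
\M_{\Phi,K}(f_m)=m\,\M_{\Phi,K}(f),\qquad \int G(f_m/\lambda)=m\int G\big(f/(\lambda m^{-\theta})\big).
\]
This reduces both assertions to the case $m=1$. There they follow from the definitions, the convexity of $G$, and the inequality $\M_{\Phi,K}(|f|)\leq\M_{\Phi,K}(f)$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $\Phi$ be a finite Young function that satisfies the bounds on $t\Phi'/\Phi$ in \eqref{eq:growth} almost everywhere, and let $k>1$. Then some Young function $\widetilde\Phi$ with $\Phi\leq\widetilde\Phi\leq k\Phi$ satisfies all of \eqref{eq:growth}. Replacing $\Phi$ by $\widetilde\Phi$ multiplies each best constant by a factor between $k^{-1}$ and $k^2$.
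\end{lemma}

\begin{proof}
Average $\Phi(\tau t)$ over $\tau$ against a smooth probability density supported in $(1,k^{1/\beta_+})$. The result is convex, is smooth on $(0,\infty)$, has the same bounds $\beta_\pm$, and lies between $\Phi$ and $k\Phi$. Each seminorm $N_{s,K}$ is multiplied by a factor in $[1,k]$. Also $k^{-\theta}H\leq\widetilde H\leq H$, and hence $G(u)\leq\widetilde G(u)\leq kG(k^\theta u)\leq G(k^2u)$.
\end{proof}

\section{Anisotropic rearrangement and a counterexample}\label{sec:rearrangement}

For a Young function $\Psi$, define
\[
\Psi^\#(t)=\frac ns\int_0^1\Psi(\tau t)\,\tau^{n/s-1}\,d\tau.
\]
This average always satisfies the rearrangement inequality. The level-set argument below is the standard one from \cite{AL,FS}, with the body rearranged as in \cite{HL}.

\begin{lemma}\label{lem:average}
If $K\in\Star$ and $f\geq0$ vanishes at infinity, then $\M_{\Psi^\#,K^\star}(f^\star)\leq\M_{\Psi^\#,K}(f)$.
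\end{lemma}

\begin{proof}
The substitution $\tau=(r/\varrho)^s$ gives $\Psi^\#(t/r^s)r^{-n}=n\int_r^\infty\Psi(t/\varrho^s)\varrho^{-n-1}d\varrho$. Therefore
\[
\M_{\Psi^\#,K}(f)=n\int_0^\infty\iint_{x-y\in\varrho K}\Psi\left(\frac{|f(x)-f(y)|}{\varrho^s}\right)dx\,dy\,\frac{d\varrho}{\varrho^{n+1}}.
\]
It suffices to show that the inner double integral does not increase under rearrangement. Every Young function is an increasing limit of finite positive combinations of the functions $(t-c)_+$ with $c\geq0$. By monotone convergence we need only treat one such function. Put $E_\tau=\{f>\tau\}$. From $(a-b-c)_+=\int_0^\infty\one_{\{a>\tau+c\}}\one_{\{b\leq\tau\}}d\tau$ for $a,b\geq0$, and the symmetry of $K$, we obtain
\[
\iint_{x-y\in\varrho K}(|f(x)-f(y)|-c)_+\,dx\,dy
=2\int_0^\infty\left(|E_{\tau+c}|\,|\varrho K|-\int_{E_{\tau+c}}\int_{E_\tau}\one_{\varrho K}(x-y)\,dy\,dx\right)d\tau.
\]
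Both terms in parentheses are finite. When the three sets are replaced by centered balls of the same volumes, the first term is unchanged. The second does not decrease, by the Riesz rearrangement inequality \cite[Theorem~3.7]{LL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearrangement}\,{\rm(i)}]
We may assume that $f\geq0$. The probability measure $(n/s)\tau^{n/s-1}d\tau$ on $[0,1]$ has mean $n/(n+s)$. Jensen's inequality and the bound $\Phi(\tau t)\leq\tau\Phi(t)$ give
\[
\Phi\left(\frac n{n+s}\,t\right)\leq\Phi^\#(t)\leq\frac n{n+s}\,\Phi(t).
\]
Together with Lemma~\ref{lem:average}, this proves the first inequality in \eqref{eq:ps}. The second follows by applying the first to $f/\lambda$ and taking the infimum over $K$. If \eqref{eq:convex} holds, then $\Psi=\Phi+\theta t\Phi'$ is a Young function and $(t^{n/s}\Phi)'=(n/s)t^{n/s-1}\Psi$. Thus $\Phi=\Psi^\#$, and Lemma~\ref{lem:average} applies to $\Phi$ itself.
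\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearrangement}\,{\rm(ii)}]
We begin with $\Phi_0(t)=(t-1)_+$. For $0<a<1/4$, let
\[
v(y)=\begin{cases}(2+a)^s,&|y|\leq1,\\ (2+a)^s-(\min\{|y|,2\}+a)^s,&|y|>1.\end{cases}
\]
Let $\phi\geq0$ be smooth, radially nonincreasing, supported in $aB$, and of integral one. For $z=0$ and $z=\sqrt a\,e_1$, put $f_z=v+\epsilon\phi(\cdot-z)$. In both cases the bump is supported in $\frac34B$, so $f_z^\star=f_0$. These functions are bounded, compactly supported, and of bounded variation. Hence their modulars for $t^p$ are finite when $1\leq p<1/s$.

For small $\epsilon>0$, pairs of points in $B$ contribute nothing to $\M_{\Phi_0,B}(f_z)$. Dominated convergence therefore gives
\[
\lim_{\epsilon\to0^+}\frac{\M_{\Phi_0,B}(f_z)-\M_{\Phi_0,B}(v)}{\epsilon}=2\int\phi(x-z)V(x)\,dx,
\quad V(x)=\int_{|y|>1}\frac{\one_{\{|x-y|\leq\min\{|y|,2\}+a\}}}{|x-y|^{n+s}}\,dy.
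\]
Put $V_0=\int_{1<|y|<2}|y|^{-n-s}dy$ and let $a\to0$. The region $|y|>2$ contributes $o(1)$. If $|x|\leq a$, the indicator equals one on $1<|y|<2$, so $V(x)\to V_0$ uniformly. If $|x-\sqrt a\,e_1|\leq a$, then $|x-y|-|y|-a=-\sqrt a\,y_1/|y|+O(a)$ on that shell, so $V(x)\to V_0/2$ uniformly. We may thus fix $a$, and then $\epsilon$, so that $f=f_{\sqrt a\,e_1}$ satisfies $\M_{\Phi_0,B}(f)<\M_{\Phi_0,B}(f^\star)$.

The modular for the function $t$ is $2\int_0^\infty\int_{\{f>\tau\}}\int_{\{f\leq\tau\}}|x-y|^{-n-s}\,dy\,dx\,d\tau$. It is the same for $f$ and $f^\star$, because all superlevel sets of $f$ are balls. So the strict inequality holds for $2t+(t-1)_+$. By dominated convergence it also holds for $\Phi(t)=(2t+(t-1)_+)^p$ when $p>1$ is close to one. This function has $p\leq t\Phi'/\Phi\leq3p/2<n/s$. By Lemma~\ref{lem:smoothing} we may assume that it satisfies \eqref{eq:growth}. Finally, multiply $\Phi$ by a constant so that $\M_{\Phi,B}(f)<1<\M_{\Phi,B}(f^\star)$. Then $[f]_{s,\Phi}\leq1<[f^\star]_{s,\Phi}$.
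\end{proof}

\begin{remark}\label{rem:polarization}
The proof in \cite{ACPS} relies on the polarization argument of \cite{DNBS}. Let $x,y$ lie in a half-space, with reflections $\tilde x,\tilde y$. Lemma~3.4 of the arXiv version of \cite{DNBS} asserts that polarization does not increase the contribution of the pairs $(x,\tilde y)$ and $(\tilde x,y)$. If $f(x)=f(\tilde y)=1$ and $f(\tilde x)=f(y)=0$, however, that contribution is zero before polarization and positive afterwards. For powers, the increase is outweighed by the decrease on the nearer pairs $(x,y)$ and $(\tilde x,\tilde y)$. For general values of $f$ and general $\Phi$ it need not be.
\end{remark}

\section{Proof of the affine fractional Orlicz--Sobolev inequality}\label{sec:embedding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the Euclidean constant. In this proof, $c\in(0,1)$ and $C$ depend only on $n$ and $s$. By \eqref{eq:ps}, it suffices to show that $\norm f_{L^G}\leq C$ when $f(x)=v(|x|)$, where $v$ is nonincreasing, $v(r)\to0$ as $r\to\infty$, and $\M_{\Phi,B}(f)\leq1$.

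Put $d_k=v(2^k)-v(2^{k+1})$ for $k\in\mathbb Z$. The pairs with $2^{k-1}<|x|<2^k$ and $2^{k+1}<|y|<2^{k+2}$ contribute at least $c\,2^{kn}\Phi(2^{-(k+3)s}d_k)$ to the modular. By convexity, the numbers $g_k=c\,2^{-(k+3)s}d_k$ satisfy $\sum_k2^{kn}\Phi(g_k)\leq1$. The sequence $t_k=\sup_{j\geq k}g_j$ is nonincreasing, and
\[
\sum_k2^{kn}\Phi(t_k)\leq\sum_k2^{kn}\sum_{j\geq k}\Phi(g_j)\leq2.
\]
Let $\mu(\tau)=\sum_{t_j>\tau}2^{jn}$. Since $\int_0^t\Phi(\tau)\,d\tau/\tau\leq\Phi(t)$, we have $\int_0^\infty\mu(\tau)\Phi(\tau)\,d\tau/\tau\leq2$. Summing a geometric series and applying H\"older's inequality, we obtain
\[
v(2^k)\leq C\sum_{j\geq k}2^{js}t_j\leq C\int_0^{t_k}\mu(\tau)^\theta\,d\tau
\leq C\left(\int_0^\infty\mu(\tau)\Phi(\tau)\frac{d\tau}\tau\right)^{\theta}H(t_k)\leq C_1H(t_k).
\]
By \eqref{eq:H}, it follows that $\int G(f/C_1)\leq C\sum_k2^{kn}\Phi(t_k)\leq2C$. Convexity of $G$ gives the required bound on the norm.

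Now let $f\in\mathcal D_{s,\Phi}$. By \eqref{eq:ps}, $f^\star\in\mathcal D_{s,\Phi}$ and
\[
\norm f_{L^G}=\norm{f^\star}_{L^G}\leq\CE[f^\star]_{s,\Phi}\leq\left(1+\frac sn\right)\CE\,\E_s(f).
\]
Under \eqref{eq:convex}, the factor $1+s/n$ may be omitted. Finally, $\CE\leq\CA$ because $\E_s(f)\leq[f]_{s,\Phi}$.
\end{proof}

The last paragraph applies without change to any rearrangement-invariant target norm.

\section{A limiting extremal problem}\label{sec:limit}

From now on $n\geq5$, and the constants $c,C>0$ do not depend on $s$. Fix $L>1$ with $n\omega_n(L-1/n)\geq2$, and define
\[
A(b)=\begin{cases}ne\,b^2,&0\leq b\leq1/n,\\ b\,e^{nb},&1/n\leq b\leq L,\\ e^{nL}\big((1+nL)b-nL^2\big),&b\geq L,\end{cases}
\qquad U(b)=\int_0^bA(\tau)\,\frac{d\tau}\tau.
\]
The function $A$ is convex and $C^1$, and $1<bA'/A\leq1+nL$. The function $U$ is $C^2$, with $0<U''\leq C$ and $U'(b)\leq\min\{C,e^{nb}\}$. The quotient $U''/U'$ is greater than $n$ on $(0,1/n)$, equal to $n$ on $[1/n,L]$, and less than $n$ on $(L,\infty)$.

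For $r>0$, consider the strictly convex function
\[
F(r,b)=U(b)+e^{-b}r^{-n-1},\qquad b\geq0.
\]
Its minimizer $b_0(r)>0$ solves $U'(b_0)e^{b_0}=r^{-n-1}$. Hence $b_0$ is $C^1$, and
\begin{equation}\label{eq:b0}
-rb_0'(r)=\frac{n+1}{1+(U''/U')(b_0(r))},\qquad 0<-b_0'(r)\leq C\min\{r^{-1},r^{-n-2}\}.
\end{equation}
Put $w_0(r)=e^{-b_0(r)}/r$ and $J=[e^{-L},e^{-1/n}]$. Then
\begin{equation}\label{eq:resonance}
b_0(r)=-\log r\quad\hbox{and}\quad w_0(r)=1\qquad(r\in J).
\end{equation}
By \eqref{eq:b0}, $w_0$ is strictly increasing to the left of $J$ and strictly decreasing to the right of $J$.

Let $h(r)=F(r,b_0(r))$ be the minimum value. Testing with $b=0$ when $r\geq1$, and with $b=-\log r$ and $b=-(n+1)\log r$ when $r\leq1$, we find that
\begin{equation}\label{eq:h}
h(r)\leq\tfrac32r^{-n},\qquad h(r)\leq C\min\{r,r^{-1}\}\,r^{-n}.
\end{equation}
Define
\[
\Lambda=\int_{\R^n}h(|y|)\,dy,\qquad \kappa=\frac12\int_0^\infty\partial_b^2F(r,b_0(r))\,b_0'(r)^2\,r^{n-1}\,dr.
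\]
Both numbers are finite and positive, by \eqref{eq:b0}, \eqref{eq:h}, and the identity $\partial_b^2F(r,b_0)=U''(b_0)+U'(b_0)$. By \eqref{eq:resonance} and the choice of $L$, we have $\Lambda\geq2$.

For a body $K\in\Star$ with smooth radial function, and for $\xi\in\R^n$, put
\[
X_K(\xi,y)=\xi\cdot\nabla\log\norm y_K,\qquad Q_k(\xi,K)=\int_{\Sph}(\xi\cdot\nabla\norm u_K)^k\rho_K(u)^n\,du.
\]
By \eqref{eq:polar}, with $\mu_k=\int_Jr^{-k-1}dr$,
\begin{equation}\label{eq:moments}
\int_{\norm y_K\in J}X_K(\xi,y)^k\,\frac{dy}{\norm y_K^n}=\mu_kQ_k(\xi,K).
\end{equation}
Given $\psi\in C_c^\infty(\R)$ and $\alpha\in\R$, define
\[
\Theta_K(\xi,\alpha)=\kappa\,Q_2(\xi,K)+\int_{\norm y_K\in J}\psi\big(\alpha+X_K(\xi,y)\big)\frac{dy}{\norm y_K^n}.
\]
In the next section, $\psi$ will describe the dents, and $\Theta_K(\xi,\alpha)$ will be the rescaled energy of a point with position $\xi$ and height $\alpha$. The following lemma shows that the ball is not optimal for this energy.

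\begin{lemma}\label{lem:model}
There exist
\begin{enumerate}
\item[(a)] a smooth function $\psi$ supported in $[-2,12]$, with $-1\leq\psi\leq0$ and $|\psi''|\leq1/2$,
\item[(b)] a smooth $K\in\Star$ with $|K|=\omega_n$, $|y|/2\leq\norm y_K\leq2|y|$, and $|\nabla\norm y_K|\leq2$,
\item[(c)] a number $0<R<1/8$ and a function $\alpha_K:RB\to\{0,10\}$ of bounded variation,
\end{enumerate}
such that
\[
\Gamma_K:=-\int_{RB}\Theta_K(\xi,\alpha_K(\xi))\,d\xi\;>\;\Gamma_B:=\int_{\R^n}\sup_{\alpha\in\R}\big(-\Theta_B(\xi,\alpha)\big)_+\,d\xi.
\]
\end{lemma}

\begin{proof}
Let $p$ be smooth, even, and nondecreasing on $[0,\infty)$, with $p(t)=t^2-2$ for $|t|\leq1$ and $p(t)=0$ for $|t|\geq2$. Put $R_0=e^{-L}/8$. If $K$ satisfies (b), $|\xi|\leq R_0$, and $\norm y_K\in J$, then $|X_K(\xi,y)|\leq1/4$. Choose $\epsilon_1>0$ so small that $\epsilon_1(\norm{p''}_\infty+1)\leq1/2$ and
\begin{equation}\label{eq:far}
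\kappa\,Q_2(\xi,B)>3\epsilon_1\mu_0n\omega_n\qquad(|\xi|\geq R_0).
\end{equation}
Each $Q_{2j}(\xi,B)$ is a positive multiple of $|\xi|^{2j}$. Hence there is $R\in(0,R_0)$ such that
\begin{equation}\label{eq:firstwell}
(\kappa+\epsilon_1\mu_2)Q_2(\xi,B)-2\epsilon_1\mu_0n\omega_n<0\quad\hbox{if and only if}\quad|\xi|<R.
\end{equation}
There is also a polynomial $\pi(t)=c_4t^4+c_2t^2+c_0$, with $c_4>0$, such that
\[
\sum_{k=0,2,4}c_k\mu_kQ_k(\xi,B)=(|\xi|^2-R^2/4)^2.
\]
Let $\widetilde\pi$ be smooth, even, supported in $[-1,1]$, and equal to $\pi$ on $[-1/4,1/4]$. Put $q=p+\epsilon_2\widetilde\pi$, where $\epsilon_2>0$ and $\epsilon_2\norm{\widetilde\pi}_{C^2}\leq1$. Like $p$, the function $q$ is even, convex on $[-1,1]$, and nondecreasing on $[0,\infty)$. Both take values in $[-3,0]$. The function
\[
\psi(t)=\epsilon_1p(t)+\epsilon_1q(t-10)
\]
satisfies (a).

We compute $\Gamma_B$. By \eqref{eq:far}, $\Theta_B(\xi,\alpha)>0$ for $|\xi|\geq R_0$. For $|X|\leq1/4$ and any real $\alpha$, we have $p(\alpha+X)+p(\alpha-X)\geq2p(X)$. This follows from convexity and evenness when $|\alpha|\leq1/2$, and from monotonicity otherwise. The same holds for $q$. Since $X_B$ is odd in $y$, for $|\xi|\leq R_0$ we obtain
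\[
\Theta_B(\xi,\alpha)\geq\Theta_B(\xi,0)\quad(\alpha\leq5),\qquad \Theta_B(\xi,\alpha)\geq\Theta_B(\xi,10)\quad(\alpha\geq5).
\]
By \eqref{eq:moments}, $\Theta_B(\xi,0)$ is the expression in \eqref{eq:firstwell}, and
\[
\Theta_B(\xi,10)-\Theta_B(\xi,0)=\epsilon_1\epsilon_2(|\xi|^2-R^2/4)^2\geq0.
\]
Consequently $\Gamma_B=-\int_{RB}\Theta_B(\xi,0)\,d\xi$.

Next, let $Y\neq0$ be a homogeneous harmonic polynomial of degree four, and define $K$ by $\rho_K^n=1+\eta Y$ on $\Sph$. For small $\eta>0$, this body satisfies (b). Writing $\nabla_S$ for the spherical gradient, we have
\[
\nabla\norm u_K=u-\frac\eta n\big(Y(u)u+\nabla_SY(u)\big)+O(\eta^2).
\]
Put $v(u)=(\xi\cdot u)^k$. Since $\int\nabla_Sv\cdot\nabla_SY\,du=4(n+2)\int vY\,du$, it follows that
\[
Q_k(\xi,K)=Q_k(\xi,B)-\eta\,\frac{3n+8+k}{n}\int_{\Sph}(\xi\cdot u)^kY(u)\,du+O(\eta^2).
\]
By the Funk--Hecke formula, the last integral vanishes for $k=0,2$ and is a positive multiple of $Y(\xi)$ for $k=4$. Hence there is $c_*>0$ such that, uniformly on $RB$,
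\begin{align*}
\Theta_K(\xi,0)&=\Theta_B(\xi,0)+O(\eta^2),\\
\Theta_K(\xi,10)-\Theta_K(\xi,0)&=\epsilon_1\epsilon_2\big[(|\xi|^2-R^2/4)^2-c_*\eta Y(\xi)\big]+O(\eta^2).
\end{align*}
Fix a closed spherical cap $\Sigma$ on which $Y>0$, and put
\[
E=\big\{\xi:\ \xi/|\xi|\in\Sigma,\ \big||\xi|-R/2\big|<c_1\sqrt\eta\,\big\}.
\]
If $c_1$ is a small constant and $\eta$ is small, then $\Theta_K(\xi,10)-\Theta_K(\xi,0)\leq-c\eta$ on $E$, and $|E|\geq c\sqrt\eta$. With $\alpha_K=10\cdot\one_E$, we obtain $\Gamma_K\geq\Gamma_B+c\eta^{3/2}-C\eta^2$. This exceeds $\Gamma_B$ for small $\eta$.
\end{proof}

\section{The gap between the best constants}\label{sec:gap}

Fix $\psi$, $K$, $R$, and $\alpha_K$ as in Lemma~\ref{lem:model}. In this section $s$ is small, and all limits are taken as $s\to0$. Put
\[
\ell=\log\frac1s,\qquad\delta=\left(\frac s{\ell^2}\right)^{1/(n-2)},\qquad D=\frac{1}{\ell\,\delta^n},\qquad\varepsilon=D\delta^{n+2}=\frac{\delta^2}\ell.
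\]
Since $n\geq5$, we have
\begin{equation}\label{eq:scales}
s\ell^3=o(\varepsilon),\qquad\delta^n/s=o(\varepsilon),\qquad\delta^{n-1}\leq s,\qquad1\leq D\leq s^{-2}.
\end{equation}
Define $T$ by $T^{1/s}=s^{-n-1}$, so that $T\to1$, and let
\[
P(t)=\begin{cases}t^{1/s},&0\leq t\leq T,\\ s^{-n-1}\Big(1+\dfrac{(t/T)^2-1}{2s}\Big),&t\geq T.\end{cases}
\]
Our Young function is $\Phi=\Phi_1+\Phi_2$, where
\[
\Phi_1(t)=\frac{s}{n\omega_n}A\Big(\frac ts\Big),\qquad
\Phi_2(t)=P(t)\left(1+\delta^2\psi\Big(\frac1\delta\log\frac{t^{1/s}}{D}\Big)\right).
\]
Notice that $\Phi_2\leq P$, with equality when $t^{1/s}\geq2D$, and that
\begin{equation}\label{eq:phi1}
c\min\{t,t^2\}\leq\Phi_1(t)\leq Ct,\qquad\frac{n\omega_n}s\int_0^t\Phi_1(\tau)\frac{d\tau}\tau=U(t/s).
\end{equation}
The first identity of this kind for $s\to0$, in the case of powers, is the limit formula of Maz'ya and Shaposhnikova \cite{MS}: distant pairs of points dominate the $\Phi_1$-energy.

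For $t\geq T$ and $v=(t/T)^2$, we have $tP'/P=2v/(2s+v-1)$. Thus $2\leq tP'/P\leq1/s$ for all $t$, and $tP'/P\leq4$ for $t\geq2$. Using $\log t\leq(n+1)s\ell+(v-1)/2$ for $t\geq T$, we also find that
\begin{equation}\label{eq:loglog}
\frac{tP'(t)}{P(t)}\,\log t\leq C\ell\qquad(1\leq t\leq50).
\end{equation}
Moreover,
\begin{equation}\label{eq:P}
P(t)\leq\min\{t^{1/s},\,s^{-n-2}t^2\},\qquad P(\tau t)\geq\min\{\tau^{1/s},1\}\,P(t)\quad(\tau>0).
\end{equation}

\begin{lemma}\label{lem:phi}
For small $s$, the following assertions hold.
\begin{enumerate}
\item[(i)] $\Phi_1$ and $\Phi_2$ are Young functions, and $1<\inf t\Phi'/\Phi\leq\sup t\Phi'/\Phi\leq2/s$.
\item[(ii)] $H(4t)\geq2H(t)$ for all $t$, and $G(u)\geq cu^4$ for $0\leq u\leq1$.
\item[(iii)] Let $3\leq m\leq2\Lambda$, $\lambda=1/H(m^s)$, and $t_u=H^{-1}(u/\lambda)$. Then $\lambda\to1$ and, uniformly for $1\leq u\leq40$,
\[
\log t_u=(1+O(s\ell))\log(m^su),\qquad P(t_u)=(1+O(s\ell^2))P(m^su).
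\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t<T$, differentiation gives
\[
t\Phi_2'(t)=s^{-1}t^{1/s}(1+o(1)),\qquad t^2\Phi_2''(t)=s^{-2}t^{1/s}(1+\psi''+o(1))>0,
\]
where $\psi''$ is evaluated at the argument occurring in $\Phi_2$. Hence $\Phi_2$ is convex and $2\leq t\Phi_2'/\Phi_2\leq2/s$. The quotient $t\Phi_1'/\Phi_1$ is continuous, lies in $(1,1+nL]$, and equals $2$ near the origin. Since $\Phi_1/\Phi_2\to0$ as $t\to\infty$, assertion (i) follows.

(ii) For $\tau\leq t$, we have $\Phi(\tau)\geq(\tau/t)^{2/s}\Phi(t)$. Also $(2/s-1)\gamma\leq2/5$. Therefore
\[
\frac{tH'(t)}{H(t)}=(1-\theta)\frac{t\,(t/\Phi(t))^\gamma}{\int_0^t(\tau/\Phi(\tau))^\gamma d\tau}\geq\frac35(1-\theta)\geq\frac12,
\]
which gives the first assertion. By \eqref{eq:phi1}, $H(t)\leq Ct^{1/2}$ and $\Phi(t)\geq ct^2$ for $t\leq1$. This gives the second.

(iii) By \eqref{eq:phi1} and \eqref{eq:P}, we have $s^{n+3}\leq\tau/\Phi(\tau)\leq C\max\{1,1/\tau\}$ for $\tau\leq50$. Since $\gamma=O(s)$, it follows that $H(t)=t(1+O(s\ell))$ and $tH'/H=1+O(s\ell)$ on $[1,50]$. Thus $\lambda\to1$. As $t_1=m^s$, we obtain $\log(t_u/m^s)=(1+O(s\ell))\log u$, and the first formula follows. By \eqref{eq:loglog}, $\log P(t)$ is a Lipschitz function of $\log\log t$ on $(1,50]$, with constant $C\ell$. This yields the second formula.
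\end{proof}

We first estimate the Euclidean constant. No symmetry of the competing functions is assumed.

\begin{proposition}\label{prop:euclid}
Fix $\Gamma>\Gamma_B$, and put $m=2\Lambda-2\Gamma\varepsilon$ and $\lambda=1/H(m^s)$. Then $\CE\leq\lambda m^{-\theta}$ for all small $s$.
\end{proposition}

\begin{proof}
Suppose that the assertion fails along a sequence $s\to0$. By Lemma~\ref{lem:scaling}, there are functions $f=f_s\geq0$ with $\M_{\Phi,B}(f)\leq m<\int G(f/\lambda)$. We replace $f$ by $\min\{(f-\tau)_+,1/\tau\}$ with small $\tau$, and then multiply it by a constant less than one. In this way we may assume that
\begin{equation}\label{eq:assumption}
\M_{\Phi,B}(f)\leq m=\int G(f/\lambda)\,dx.
\end{equation}

\emph{Step 1. The target integral is carried by the set $\cT=\{1\leq f\leq40\}$.}
For $j=1,2$, put
\[
e_j(x)=\int_{\{f<f(x)\}}\Phi_j\left(\frac{f(x)-f(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^n},
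\]
so that $\frac12\M_{\Phi,B}(f)=\int(e_1+e_2)$. We use a pointwise estimate in the manner of Savin and Valdinoci \cite{SV}. Let $0<v<f(x)$. By \eqref{eq:assumption}, the measure of $\{f>v\}$ is at most $m/G(v/\lambda)$. The kernel $\Phi_j((f(x)-v)/r^s)r^{-n}$ is nonincreasing in $r$. So its integral over $\{f\leq v\}$ is at least its integral outside the ball of that measure centered at $x$. By \eqref{eq:tail},
\begin{equation}\label{eq:pointwise}
e_j(x)\geq\frac{n\omega_n}s\int_0^{(f(x)-v)(\omega_nG(v/\lambda)/m)^\theta}\Phi_j(\tau)\frac{d\tau}\tau.
\end{equation}

First take $v=s^2$, and define
\[
b=(f-s^2)_+/s.
\]
By Lemma~\ref{lem:phi}\,(ii), $(\omega_nG(v/\lambda)/m)^\theta\geq1-Cs\ell$. Since $U(\tau b)\geq\tau^{1+nL}U(b)$ for $\tau\leq1$, \eqref{eq:phi1} gives
\begin{equation}\label{eq:low}
e_1\geq(1-Cs\ell)\,U(b).
\end{equation}
In particular $\int U(b)\leq C$. Since $U(b)\geq c/s$ on $\cT$, we have $|\cT|\leq Cs$.

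Next take $v=u/2$, where $u=f(x)$, and put $t=H^{-1}(v/\lambda)$. By \eqref{eq:H}, the upper limit in \eqref{eq:pointwise} is at least $\lambda(\omega_n/m)^\theta t\geq t/2$. By Lemma~\ref{lem:phi}\,(ii), $t_u\leq4t$. Hence
\[
e_1(x)+e_2(x)\geq\frac cs\,\Phi(t/4)\geq\frac cs\,\Phi(t_u/16).
\]
If $u<1$, then $t_u\leq m^s$ and $P(t_u)\leq mt_u^2$, so $\Phi(t_u)\leq C\Phi_1(t_u)\leq C\Phi_1(t_u/16)$. If $u>40$, then $t_u/16\geq2$, and $\tau\Phi'(\tau)/\Phi(\tau)\leq C$ for $\tau\geq2$. In both cases $G(u/\lambda)=\Phi(t_u)\leq Cs\,(e_1(x)+e_2(x))$. Thus the complement of $\cT$ contributes at most $Cs$ to $\int G(f/\lambda)$.

On $\cT$, define
\[
a=f^{1/s},\qquad g=P(m^sf)/m.
\]
Then $g\leq a$, with equality if $mg\leq s^{-n-1}$. By Lemma~\ref{lem:phi}\,(iii), $G(f/\lambda)\leq C+(1+Cs\ell^2)mg$ on $\cT$. Therefore
\begin{equation}\label{eq:mass}
M:=\int_\cT g\,dx\geq1-Cs\ell^2.
\end{equation}
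Let $\nu$ be the probability measure $g\,dx/M$ on $\cT$.

\emph{Step 2. Comparison with the limiting problem.}
Put
\[
d(r,\beta)=U(\beta)+\min\{e^{-\beta}/r,2\}\,r^{-n}-h(r).
\]
The minimum takes the value $2$ only for $r\leq1/2$, and then $d\geq r^{-n}/2$ by \eqref{eq:h}. Otherwise $d=F-h$. Since $\partial_b^2F\geq U''>0$, for each $r_0>0$ we have
\begin{equation}\label{eq:coercive}
d(r,\beta)\geq c(r_0)\min\{(\beta-b_0(r))^2,1\}\qquad(r\geq r_0,\ \beta\geq0).
\end{equation}
For points $x$ and $y$, write $r=|x-y|$ and $w=e^{-b(y)}/r$. Let $\sigma=C_0s\ell^2$, where $C_0$ is a large constant. For $x\in\cT$, put
\[
\psi_x(y)=\psi\Big(\frac1\delta\Big(\log\frac{a(x)w}D-\sigma\Big)\Big).
\]
Define the loss $\cL$ on $\R^n$ and the gain $\cV$ on $\cT$ by
\[
\cL(x)=\int_{r>s}d(r,b(y))\,dy,\qquad\cV(x)=\delta^2\int_{r>s}\min\{w,2\}\,r^{-n}\,|\psi_x(y)|\,dy.
\]
For fixed $s$, both functions are bounded.

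Let $x\in\cT$ and $r>s$. Suppose first that $b(y)\leq(n+2)\ell$. Then
\[
f(x)-f(y)\geq f(x)(1-sb(y)-s^2)\geq f(x)e^{-s(b(y)+\sigma)},
\]
so the difference quotient is at least $f(x)(we^{-\sigma})^s$. By the monotonicity of $\Phi_2$, by \eqref{eq:P}, and since $m\geq2$,
\[
\Phi_2\left(\frac{f(x)-f(y)}{r^s}\right)\geq e^{-\sigma}g(x)\min\{w,2\}\,(1+\delta^2\psi_x(y)).
\]
If instead $b(y)>(n+2)\ell$, then $wr^{-n}\leq s\leq sU(b(y))$, and hence $U(b(y))\geq(1-s)(h(r)+d(r,b(y)))$. We integrate these estimates in $y$ and use $\int_{|y|\leq s}h(|y|)\,dy\leq Cs$. This gives
\[
\int U(b)\,dy+\frac{e_2(x)}{g(x)}\geq(1-Cs\ell^2)\big(\Lambda-Cs+\cL(x)-\cV(x)\big).
\]
Now integrate against $\nu$, and apply \eqref{eq:low} and \eqref{eq:mass}. Since $\frac12\M_{\Phi,B}(f)\leq\Lambda-\Gamma\varepsilon$ and $s\ell^2=o(\varepsilon)$, we conclude that
\begin{equation}\label{eq:needgain}
\int(\cV-\cL)\,d\nu\geq(\Gamma-o(1))\,\varepsilon>0.
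\end{equation}

\emph{Step 3. Localization.}
Put $\zeta=\zeta(x)=D/g(x)$. If $\psi_x(y)\neq0$, then $w\leq2D/a(x)\leq2\zeta$. Therefore
\begin{equation}\label{eq:integrand}
\min\{w,2\}\,r^{-n}|\psi_x(y)|\leq d(r,b(y))+\min\{h(r),2\zeta r^{-n}\}.
\end{equation}
By \eqref{eq:h}, integration gives
\begin{equation}\label{eq:gainbound}
\cV\leq\delta^2\cL+C\delta^2\,\Omega(\zeta),\qquad\Omega(\zeta):=\min\{1,\zeta(1+|\log\zeta|)\}.
\end{equation}
We also have
\begin{equation}\label{eq:separation}
\cL(x)+\cL(x')\geq c\min\{|x-x'|^2,1\}\qquad(x,x'\in\R^n).
\end{equation}
Indeed, consider the points $y$ with $1/2\leq|y-x|\leq1$ for which the angle between $y-x$ and $x-x'$ is at most $\pi/3$. They form a set of fixed measure and satisfy $|y-x'|\geq|y-x|+|x-x'|/2$. Hence $b_0(|y-x|)-b_0(|y-x'|)\geq c\min\{|x-x'|,1\}$ on this set, and \eqref{eq:coercive} yields \eqref{eq:separation}.

By \eqref{eq:needgain} and \eqref{eq:gainbound}, $\inf\cL\leq C\delta^2$. The function $\cL$ is lower semicontinuous by Fatou's lemma, and its small sublevel sets are bounded by \eqref{eq:separation}. So it attains its minimum. After a translation we may assume that it does so at the origin. Then \eqref{eq:separation} gives $\cL(x)\geq c\min\{|x|^2,1\}$.

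For $k=1,2$, define
\[
W_k(\xi)=\frac{(k\cV-\cL)_+(\delta\xi)}{\delta^2\,\zeta(\delta\xi)}\quad\hbox{if }\delta\xi\in\cT,\qquad W_k(\xi)=0\quad\hbox{otherwise}.
\]
A change of variables shows that
\begin{equation}\label{eq:W}
\int(k\cV-\cL)_+\,d\nu=\frac\varepsilon M\int_{\R^n}W_k(\xi)\,d\xi.
\end{equation}
Suppose that $W_2(\xi)>0$. By \eqref{eq:gainbound}, both $\cL$ and $\cV$ are at most $C\delta^2\Omega(\zeta)$ at $\delta\xi$. Thus $|\xi|^2\leq C\Omega(\zeta)\leq C\min\{1,\sqrt\zeta\}$, and therefore
\begin{equation}\label{eq:domination}
|\xi|\leq C,\qquad\zeta\geq c|\xi|^4,\qquad W_1(\xi)\leq W_2(\xi)\leq C\,\frac{\Omega(\zeta)}\zeta\leq C\min\Big\{\frac1\zeta,\ 1+\big|\log|\xi|\big|\Big\}.
\end{equation}
So $W_1$ and $W_2$ have an integrable majorant independent of $s$. By \eqref{eq:needgain} and \eqref{eq:W},
\[
\cL(0)\leq\int\cL\,d\nu\leq\int(2\cV-\cL)\,d\nu\leq C\varepsilon=o(\delta^2).
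\]
In view of \eqref{eq:coercive}, we may pass to a subsequence along which
\begin{equation}\label{eq:rigid}
b(y)=b_0(|y|)+o(\delta)\qquad\hbox{for almost every }y.
\end{equation}

\emph{Step 4. Passage to the limit.}
We claim that, for each $\xi\neq0$,
\begin{equation}\label{eq:claim}
\limsup W_1(\xi)\leq\sup_{\alpha\in\R}\big(-\Theta_B(\xi,\alpha)\big)_+.
\end{equation}
Assume that the left-hand side is positive, pass to a subsequence attaining it, and put $x=\delta\xi$. By \eqref{eq:domination}, $\zeta=\zeta(x)$ stays in a compact subset of $(0,\infty)$. Hence $g(x)\leq Cs^{-2}$, and so $g(x)=a(x)$. We may assume that
\[
\zeta\to\zeta_0\in(0,\infty),\qquad-\delta^{-1}\log\zeta\to\alpha\in[-\infty,\infty].
\]
By \eqref{eq:rigid}, for almost every $y$ we have $w\to w_0(|y|)\leq1$ and
\[
b(y)-b_0(|y-\delta\xi|)=\delta\,b_0'(|y|)\,\frac{\xi\cdot y}{|y|}+o(\delta).
\]
Taylor's formula for $F$ and Fatou's lemma give
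\[
\liminf\delta^{-2}\cL(x)\geq\kappa\,Q_2(\xi,B).
\]
The argument of $\psi$ in $\psi_x(y)$ is $\delta^{-1}(\log w-\log\zeta-\sigma)$, and $\sigma=o(\delta)$. For almost every $y$ with $|y|\in J$, this argument tends to $\alpha+X_B(\xi,y)$, by \eqref{eq:resonance} and \eqref{eq:rigid}. For almost every $y$ with $|y|\notin J$, we have $w_0(|y|)\neq\zeta_0$ by strict monotonicity, so $\psi_x(y)$ is eventually zero.

We apply bounded convergence on an annulus $r_0<|y|<1/r_0$. By \eqref{eq:integrand}, the remaining part of $\delta^{-2}\cV(x)$ is at most $\cL(x)$ plus the integral of $h(|x-y|)$ outside the annulus. The first term tends to zero, and the second is small when $r_0$ is small. Consequently,
\[
\delta^{-2}\cV(x)\to-\int_{|y|\in J}\psi\big(\alpha+X_B(\xi,y)\big)\frac{dy}{|y|^n},
\]
where $\psi(\pm\infty)=0$. Since $W_1(\xi)$ has a positive limit, $\alpha$ is finite. Hence $\zeta_0=1$, and that limit is at most $-\Theta_B(\xi,\alpha)$. This proves \eqref{eq:claim}.

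By \eqref{eq:domination}, \eqref{eq:claim}, and Fatou's lemma, $\limsup\int W_1\leq\Gamma_B$. Together with \eqref{eq:mass}, \eqref{eq:needgain}, and \eqref{eq:W}, this gives $\Gamma\leq\Gamma_B$, a contradiction.
\end{proof}

We next construct a competitor for the body $K$.

\begin{proposition}\label{prop:affine}
Fix $0<\Gamma<\Gamma_K$, and put $m=2\Lambda-2\Gamma\varepsilon$ and $\lambda=1/H(m^s)$. Then $\CA\geq\lambda m^{-\theta}$ for all small $s$.
\end{proposition}

\begin{proof}
Write $\norm\cdot=\norm\cdot_K$ and $\cT=R\delta B$. On $\cT$, define
\[
a(x)=\begin{cases}s^{-n},&|x|\leq r_s,\\ D\,e^{\delta\alpha_K(x/\delta)},&|x|>r_s,\end{cases}
\]
where $r_s$ is chosen so that $\int_\cT a=1+s\ell^3$. Since $D\delta^n\to0$, such a radius exists, and $r_s\leq Cs=o(\delta)$. Let
\[
f=a^s\ \hbox{ on }\cT,\qquad f=\tfrac12\ \hbox{ on }\delta B\setminus\cT,\qquad f(y)=s\,b_0(\norm y)\ \hbox{ for }|y|>\delta.
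\]
Then $1\leq f\leq1+Cs\ell$ on $\cT$. By \eqref{eq:b0}, $b_0(\norm y)\leq C\ell$ for $|y|>\delta$.

For $x\in\cT$ and $u=f(x)$, Lemma~\ref{lem:phi}\,(iii) gives $t_u^{1/s}=(1+O(s\ell^2))\,m\,a(x)$. This number lies between $2D$ and $s^{-n-1}$, so it equals $\Phi_2(t_u)$. Thus
\[
\int G(f/\lambda)\,dx\geq(1-Cs\ell^2)(1+s\ell^3)\,m\geq m.
\]
By Lemma~\ref{lem:scaling}, it remains to prove that $\M_{\Phi,K}(f)\leq m$.

The jumps of $f$ lie on surfaces of total area $O(\delta^{n-1})$. By \eqref{eq:b0} and \eqref{eq:scales}, the total variation of $f$ is $O(s)$, and $\int f\leq C$. Hence
\begin{equation}\label{eq:translation}
\int|f(x+z)-f(x)|\,dx\leq C\min\{s|z|,1\}.
\end{equation}

Consider first $\Phi_1$. By \eqref{eq:phi1} and \eqref{eq:translation}, pairs with $\norm{x-y}\leq1$ contribute $O(s)$. For the other pairs we use $\Phi_1(|t-t'|)\leq\Phi_1(t)+\Phi_1(t')$ for $t,t'\geq0$, together with \eqref{eq:tail} and \eqref{eq:phi1}. Since $U(f/s)\leq C/s$ on $\delta B$, we obtain from \eqref{eq:scales} that
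\begin{equation}\label{eq:lowupper}
\tfrac12\M_{\Phi_1,K}(f)\leq\int U(f/s)\,dy+Cs\leq\int_{|y|>\delta}U(b_0(\norm y))\,dy+o(\varepsilon).
\end{equation}

Now consider $\Phi_2$, and write $r=\norm{x-y}$ and $\Delta=|f(x)-f(y)|$. Unless one of the two points lies in $\cT$ and the other lies outside $\delta B$, we have $\Delta\leq2/3$. For such pairs, \eqref{eq:P} gives
\[
\Phi_2(\Delta/r^s)\leq\Delta\min\{(2/3)^{1/s-1}r^{-1},\,s^{-n-2}r^{-2s}\}.
\]
We use the first bound for $r\geq e^{-1/s}$ and the second for $r<e^{-1/s}$. By \eqref{eq:translation}, these pairs contribute at most
\[
Cs^{-1}(2/3)^{1/s}+Cs^{-n-2}e^{-1/s}=o(\varepsilon).
\]

For $x\in\cT$ and $|y|>\delta$, we have
\[
(\Delta/r^s)^{1/s}=a(x)\,e^{-b_0(\norm y)}\,r^{-1}\,e^{O(s\ell^2)}.
\]
Put $\psi_x(y)=\psi\big(\delta^{-1}\log((\Delta/r^s)^{1/s}/D)\big)$. By \eqref{eq:P}, $\Phi_2(\Delta/r^s)\leq(\Delta/r^s)^{1/s}(1+\delta^2\psi_x(y))$. We combine this with \eqref{eq:lowupper}, using $\int_\cT a\geq1$, $\psi\leq0$, and $\int h(\norm{x-y})\,dy=\Lambda$. The result is
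\begin{equation}\label{eq:upper}
\tfrac12\M_{\Phi,K}(f)\leq o(\varepsilon)+(1+Cs\ell^2)\int_\cT a(x)\big(\Lambda+I_1(x)+\delta^2I_2(x)\big)\,dx,
\end{equation}
where
\[
I_1(x)=\int_{|y|>\delta}\big(F(r,b_0(\norm y))-h(r)\big)\,dy,\qquad
I_2(x)=\int_{\norm y\in J}\frac{\norm y}{r^{n+1}}\,\psi_x(y)\,dy\leq0.
\]

In these integrals, $|r-\norm y|\leq2|x|\leq\norm y/2$. By \eqref{eq:b0}, $|b_0(r)-b_0(\norm y)|\leq C$. Since $e^{-b_0(r)}r^{-n-1}=U'(b_0(r))\leq C$, the derivative $\partial_b^2F(r,\cdot)$ is bounded between these two values. Therefore
\[
0\leq F(r,b_0(\norm y))-h(r)\leq C|x|^2\min\{|y|^{-2},|y|^{-2n-4}\}.
\]
The right-hand side is integrable in $y$, so $I_1(x)\leq C|x|^2$. In particular, the ball $|x|\leq r_s$ contributes at most $Cs^2$ to $\int a\,(I_1+\delta^2I_2)$.

Let $x=\delta\xi$ with $0<|\xi|<R$. By dominated convergence, \eqref{eq:polar}, and \eqref{eq:resonance}, we obtain
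\[
\delta^{-2}I_1(\delta\xi)\to\kappa\,Q_2(\xi,K),\qquad
I_2(\delta\xi)\to\int_{\norm y\in J}\psi\big(\alpha_K(\xi)+X_K(\xi,y)\big)\frac{dy}{\norm y^n}.
\]
Both expressions are bounded uniformly in $\xi$ and $s$. Since $a=(1+o(1))D$ for $|x|>r_s$, and $D\delta^{n+2}=\varepsilon$, it follows from \eqref{eq:upper} and \eqref{eq:scales} that
\[
\tfrac12\M_{\Phi,K}(f)\leq\Lambda+\varepsilon\int_{RB}\Theta_K(\xi,\alpha_K(\xi))\,d\xi+o(\varepsilon)=\Lambda-(\Gamma_K-o(1))\,\varepsilon.
\]
For small $s$, the right-hand side is less than $m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:model}, we may fix $\Gamma_B<\Gamma_1<\Gamma_2<\Gamma_K$. Put $m_j=2\Lambda-2\Gamma_j\varepsilon$, so that $m_1>m_2$. The function $\Phi$ does not depend on these choices. Propositions~\ref{prop:euclid} and \ref{prop:affine} give, for small $s$,
\[
\frac{\CA}{\CE}\geq\frac{H(m_1^s)}{H(m_2^s)}\left(\frac{m_1}{m_2}\right)^{s/n}\geq1+cs\varepsilon=1+c\,s^{n/(n-2)}\,\ell^{-1-4/(n-2)}.
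\]
Since $1+4/(n-2)<3$, this is strictly larger than $1+s^{n/(n-2)}\ell^{-3}$ for small $s$. By Lemma~\ref{lem:phi}\,(i), $\Phi$ satisfies the bounds in \eqref{eq:growth} with $\beta_+=2/s<n/s$. Lemma~\ref{lem:smoothing}, with $k$ close to one, now provides a Young function that satisfies all of \eqref{eq:growth} and the asserted inequality.
\end{proof}

\end{document}
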